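\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\grperf}{grperf}
\DeclareMathOperator{\modu}{mod}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathscr{F}}
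\newcommand{\K}{\mathscr{K}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\sh}[1]{\langle #1\rangle}

\title{Derived equivalences of selfinjective higher preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the derived category of a $d$-representation finite algebra is determined by the graded derived equivalence class of its higher preprojective algebra, and that every positively graded algebra in this class is again a higher preprojective algebra. We prove the converse when the number of simple modules divides the number of summands of the $d$-cluster tilting module. In general we prove the converse after taking a product with a further algebra. This product extends the tensor product construction of Herschend and Iyama to algebras which are not homogeneous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

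An algebra $\Lambda$ is $d$-representation finite if it has global dimension at most $d$ and admits a $d$-cluster tilting module $M$ \cite{IO11}. For $d=1$ these are the path algebras of Dynkin quivers. Much of their representation theory is encoded in the higher preprojective algebra
\[ \Pi(\Lambda)=\mathrm{T}_\Lambda \Ext^d_\Lambda(D\Lambda,\Lambda), \]
which is positively graded, finite dimensional and selfinjective \cite{IO13}.

In this paper we ask whether the derived categories of $\Lambda$ and of $\Pi(\Lambda)$ determine each other. Keller proved that Calabi-Yau completion is compatible with derived equivalences \cite{Kel11}. For a $d$-representation infinite algebra the completion is the preprojective algebra. In the representation finite case, however, $\Pi(\Lambda)$ is only its cohomology in degree zero, and the equivalences need not descend.

Some cases are known. Higher APR tilting does not change the ungraded algebra $\Pi(\Lambda)$ \cite{IO11,IO13}. For $d=2$, derived equivalences between selfinjective $2$-Calabi-Yau tilted algebras were constructed by Mizuno \cite{Miz} and Kortegaard \cite{Kor}, using two-term complexes. In the other direction, Jasso and Muro recover an algebraic triangulated category with a $d\Z$-cluster tilting object from the endomorphism algebra of that object together with an invertible bimodule \cite{JM}. Our main result needs the algebra only up to graded derived equivalence.

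\begin{theorem}[Theorem~\ref{thm.main}]\label{thm.A}
Let $\Lambda$ be $d$-representation finite, and let $\Pi'$ be a positively graded algebra which is graded derived equivalent to $\Pi(\Lambda)$. Put $\Lambda'=\Pi'_0$. Then
\begin{itemize}
\item[$(a)$] $\Lambda'$ is $d$-representation finite, and $\Pi'\cong\Pi(\Lambda')$ as graded algebras;
\item[$(b)$] $\Lambda'$ is derived equivalent to $\Lambda$.
\end{itemize}
\end{theorem}

Part $(a)$ is close to the characterization of these preprojective algebras by a stable bimodule Calabi-Yau property, due to Amiot and Oppermann \cite{AO}. The main point is $(b)$.

\medskip
In the second part of the paper we study the converse. We call $|M|/|\Lambda|$ the \emph{slope} of $\Lambda$, where $|X|$ is the number of isomorphism classes of indecomposable summands of $X$. It is the average length of the $\tau_d$-orbits in $\add M$.

\begin{theorem}[Theorem~\ref{thm.integral}]
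Let $\Lambda$ and $\Lambda'$ be $d$-representation finite, and assume that the slope of $\Lambda$ is an integer. Then $\Lambda'$ is derived equivalent to $\Lambda$ if and only if $\Pi(\Lambda')$ is graded derived equivalent to $\Pi(\Lambda)$.
\end{theorem}

We have not been able to remove the assumption on the slope from the ``only if'' part. For arbitrary slope we prove the following weaker statement.

\begin{theorem}[Theorem~\ref{thm.product} and Corollary~\ref{cor.stable}]
Let $\Lambda$ be $d$-representation finite and $\Delta$ be $e$-representation finite, of the same slope. Then $\Lambda\otimes\Delta$ is derived equivalent to a $(d+e)$-representation finite algebra $\Lambda\star\Delta$. If $\Lambda'$ is $d$-representation finite and derived equivalent to $\Lambda$, then $\Pi(\Lambda'\star\Delta)$ is graded derived equivalent to $\Pi(\Lambda\star\Delta)$.
\end{theorem}

One may always take $\Delta=\Lambda$. Herschend and Iyama showed that $\Lambda\otimes\Delta$ itself is $(d+e)$-representation finite when both algebras are $\ell$-homogeneous, that is, when all orbits have the same length $\ell$ \cite{HI}. Thus, up to derived equivalence, it suffices that the averages agree.

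\subsection*{Plan of the paper}
Section~\ref{sec.prelim} recalls the background and introduces height functions. In Section~\ref{sec.model} we use them to embed the perfect graded derived category of $\Pi(\Lambda)$ into that of $\Lambda[t]/(t^L)$. Theorem~\ref{thm.A} is proved in Section~\ref{sec.main}, and the converse is treated in Section~\ref{sec.converse}.

\subsection*{Notation}
The field $k$ is algebraically closed, $D=\Hom_k(-,k)$, and modules are right modules. We assume $d\geq1$, and $d$-representation finite algebras are assumed to be connected. A $\Z$-graded algebra $A$ is \emph{positively graded} if $A_i=0$ for $i<0$. We denote by $\grperf A$ the homotopy category of bounded complexes of finitely generated graded projective $A$-modules. We write $\Hom^*(X,Y)=\bigoplus_j\Hom(X,Y[j])$. Finally $\thick\mathscr S$ and $\Loc\mathscr S$ are the thick and the localizing subcategory generated by $\mathscr S$.

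\section{Preliminaries}\label{sec.prelim}

\subsection{Higher representation finite algebras}
Let $\Lambda$ be a finite dimensional algebra of global dimension at most $d$, and $\D={\rm D^b}(\modu\Lambda)$. Let $\Se=-\otimes^{\mathbf L}_\Lambda D\Lambda$ be the Serre functor, and put
\[ \Se_d=\Se[-d],\qquad \U=\add\{\Se_d^i\Lambda\mid i\in\Z\}. \]
We will use the following known facts.

\begin{theorem}[{\cite{Iya}, \cite[Sections 2 and 3]{IO13}}]\label{thm.known}
\mbox{}
\begin{enumerate}
\item The cohomology of $\Se_d^{-i}\Lambda$ lies in degrees $\leq0$ if $i\geq0$, and in degrees $>0$ if $i<0$.
\item $\Pi(\Lambda)$ is the orbit algebra $\bigoplus_{i\in\Z}\Hom_\D(\Lambda,\Se_d^{-i}\Lambda)$. So $\U$ is equivalent to the category of finitely generated graded projective $\Pi(\Lambda)$-modules, and $\Se_d^{-1}$ corresponds to the degree shift $(1)$.
\item $\Lambda$ is $d$-representation finite if and only if $\Se\U=\U$, that is, $\U[d]=\U$.
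\item In that case $\Pi(\Lambda)$ is finite dimensional and selfinjective, we have $\U=\add\{M[dm]\mid m\in\Z\}$, and $\Hom(\U,\U[j])=0$ unless $d$ divides $j$.
\end{enumerate}
\end{theorem}

\begin{observation}\label{obs.criterion}
Let $A$ be an algebra of finite global dimension, and $X\in{\rm D^b}(\modu A)$ a tilting complex with endomorphism algebra $B$. Then $B$ has finite global dimension. Since a triangle equivalence commutes with $\Se_d$, we have
\[ \Ext^{d+j}_B(DB,B)\cong\Hom(X,\Se_d^{-1}X[j]). \]
Suppose that this space vanishes for $j>0$, and that $[d]$ restricts to an autoequivalence of $\add\{\Se_d^iX\mid i\in\Z\}$. Then $B$ is $d$-representation finite by Theorem~\ref{thm.known}(3), and $\Pi(B)\cong\bigoplus_{i\geq0}\Hom(X,\Se_d^{-i}X)$.
\end{observation}

\subsection{Graded tilting complexes}

\begin{definition}
Let $\Pi$ be a finite dimensional graded algebra. An object $T\in\grperf\Pi$ is a \emph{graded tilting complex} if $\Hom(T,T(i)[j])=0$ for all $i$ and all $j\neq0$, and the objects $T(i)$ generate $\grperf\Pi$ as a thick subcategory. A graded algebra is \emph{graded derived equivalent} to $\Pi$ if it is isomorphic to $\bigoplus_i\Hom(T,T(i))$ for such a $T$.
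\end{definition}

On forgetting the grading, $T$ becomes a tilting complex, so the two algebras are derived equivalent in the usual sense \cite{Ric89}. By a theorem of Al-Nofayee \cite{AN}, if one of them is selfinjective then so is the other.

We will also need the following facts on the unbounded derived category of graded modules over a graded ring \cite{Nee}. Let $\mathscr S$ be a set of perfect objects. Every object $Y$ sits in a triangle
\begin{equation}\label{eq.bousfield}
C\to Y\to N\to C[1]\qquad\text{with } C\in\Loc\mathscr S\text{ and }\Hom^*(\mathscr S,N)=0.
\end{equation}
The perfect objects in $\Loc\mathscr S$ are those of $\thick\mathscr S$. If $P$ is perfect and $\Hom^*(P,\mathscr S)=0$, then $\Hom^*(P,\Loc\mathscr S)=0$.

\subsection{Height functions}
From now on $\Lambda$ is $d$-representation finite. We denote by $\ind\U$ the set of isomorphism classes of indecomposable objects of $\U$.

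\begin{definition}
Let $r$ and $L$ be positive integers. A \emph{height function of type $(r,L)$} is a map $h\colon\ind\U\to\Z$ such that
\[ h(\Se_d^{-1}U)=h(U)+r,\qquad h(U[d])=h(U)+L, \]
and $h(U)\leq h(V)$ whenever $\Hom(U,V)\neq0$.
\end{definition}

The set $\ind\U$ has $|\Lambda|$ orbits under $\Se_d$ and $|M|$ orbits under $[d]$. Counting the objects with $0\leq h<rL$ in two ways gives $L|\Lambda|=r|M|$. So $L/r$ is the slope of $\Lambda$.

\begin{lemma}\label{lem.height}
There is a height function whose type $(r,L)$ satisfies $U[dr]\cong\Se_d^{-L}U$ for all $U\in\U$. If the slope is an integer $\ell$, there is also a height function of type $(1,\ell)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm.known}(1), each $U\in\ind\U$ is of the form $\Se_d^{-i}P$ with $P$ projective for a unique integer $i=g(U)$, and non-zero morphisms do not decrease $g$.

The functor $[d]$ permutes the finitely many $\Se_d$-orbits. So there is $r>0$ such that $U[dr]\cong\Se_d^{-L(U)}U$ for all $U\in\ind\U$, where $L(U)$ depends only on the orbit. It is positive by Theorem~\ref{thm.known}(1). If $\Hom(U,V)\neq0$, then
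\[ \Hom\bigl(U,\Se_d^{m(L(U)-L(V))}V\bigr)\neq0\qquad\text{for all }m\in\Z. \]
As $\Pi(\Lambda)$ is finite dimensional, this forces $L(U)=L(V)$. Since $\Lambda$ is connected, $L(U)=L$ is constant. Now
\[ h(U)=\sum_{m=0}^{r-1}g(U[dm]) \]
is a height function of type $(r,L)$. If $L=\ell r$, then $\lfloor h/r\rfloor$ is one of type $(1,\ell)$.
\end{proof}

\begin{lemma}\label{lem.support}
Let $h$ be a height function of type $(r,L)$, and $U,V\in\ind\U$. If $\Hom(U,V[j])\neq0$, then $j=dm$ for an integer $m$ with
\[ 0\leq h(V)-h(U)+mL\leq L-r. \]
\end{lemma}

\begin{proof}
We have $j=dm$ by Theorem~\ref{thm.known}(4). By Serre duality there are non-zero morphisms $U\to V[dm]$ and $V[dm]\to\Se U$. It remains to note that $h(\Se U)=h(\Se_dU[d])=h(U)+L-r$.
\end{proof}

In particular $r\leq L$, and $\Hom^*(U,V)=0$ whenever $h(V)-h(U)$ is congruent modulo $L$ to an integer strictly between $-r$ and $0$.

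\section{A filtered model for the preprojective algebra}\label{sec.model}

Throughout this section and the next we fix a height function $h$ of type $(r,L)$.

\subsection{The categories $\F$ and $\K$}
Let $R=k[t]$ with $t$ of degree $1$, let $u=t^L$ and $\bar R=R/(u)$. We consider the graded algebras $\Lambda[t]=\Lambda\otimes R$ and $\bar\Lambda=\Lambda\otimes\bar R$. Their degree shift is denoted by $\sh a$, so that $N\sh a_n=N_{n+a}$. We have two functors
\[ \grperf\bar\Lambda\longleftarrow\grperf\Lambda[t]\longrightarrow\D, \]
the \emph{reduction} $P\mapsto\bar P=P/uP$ and the \emph{specialization} $P\mapsto\pi P=P/(t-1)P$. For $X,Y\in\D$ we have
\begin{equation}\label{eq.hom}
\Hom(X\otimes R\sh a,Y\otimes R\sh b[j])=\Hom_\D(X,Y[j])\otimes R_{b-a},
\end{equation}
and similarly with $\bar R$ in place of $R$.

\begin{observation}\label{obs.sequence}
For $P,Q\in\grperf\Lambda[t]$ there is a long exact sequence
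\[ \cdots\to\Hom(P,Q\sh{-L}[j])\xrightarrow{u}\Hom(P,Q[j])\to\Hom(\bar P,\bar Q[j])\to\cdots. \]
Moreover $\Hom^*(P,Q\sh a)$ vanishes for $a\ll0$, and is identified by $\pi$ with $\Hom^*(\pi P,\pi Q)$ for $a\gg0$. Indeed, this holds for free modules by \eqref{eq.hom}.
\end{observation}

The autoequivalences $\Se$ and $\Se_d$ are given by complexes of $\Lambda$-bimodules. So they also act on the derived categories of graded modules over $\Lambda[t]$ and over $\bar\Lambda$. On these categories we put
\[ F=\Se_d^{-1}\sh r,\qquad\Sigma=\sh L[d],\qquad\nu=\Sigma F^{-1}=\Se\sh{L-r}. \]
These functors commute with reduction, and $\pi F\cong\Se_d^{-1}\pi$ and $\pi\Sigma\cong[d]\pi$.

For $U\in\ind\U$ we set $\tilde U=U\otimes R\sh{h(U)}$, and denote by $\bar U$ its reduction. By the definition of a height function, $F$ and $\Sigma$ permute the objects $\tilde U$. So they restrict to autoequivalences of
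\[ \F=\thick\{\tilde U\}\subseteq\grperf\Lambda[t]\qquad\text{and}\qquad\K=\thick\{\bar U\}\subseteq\grperf\bar\Lambda. \]

\begin{lemma}\label{lem.homs}
Let $U,V\in\ind\U$.
\begin{enumerate}
\item $\Hom(\bar U,\bar V)=\Hom(U,V)$, and $\Hom(\bar U,\bar V[j])=0$ for $j\neq0$.
\item The map $\pi\colon\Hom(\tilde U,\tilde V[j])\to\Hom(U,V[j])$ is bijective for $j\leq0$, and its source vanishes for $j>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=h(V)-h(U)$, and assume $\Hom(U,V[j])\neq0$. By Lemma~\ref{lem.support} we have $\delta<0$ if $j>0$, we have $0\leq\delta<L$ if $j=0$, and $\delta\geq L$ if $j<0$. Both claims now follow from \eqref{eq.hom}.
\end{proof}

\begin{proposition}\label{prop.model}
There is a triangle equivalence $\grperf\Pi(\Lambda)\simeq\K$ under which the degree shift $(1)$ corresponds to $F$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.homs}(1), the assignment $U\mapsto\bar U$, $f\mapsto f\otimes t^{h(V)-h(U)}$ for $f\colon U\to V$, is an equivalence $\U\simeq\add\{\bar U\}$. It carries $\Se_d^{-1}$ to $F$.

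Let $\mathscr B$ be the dg category of those bounded complexes of finitely generated graded projective $\bar\Lambda$-modules which lie in $\add\{\bar U\}$ up to homotopy equivalence. If we represent $\Se_d^{-1}$ by a bounded complex of finitely generated projective bimodules, then $F$ becomes a dg endofunctor of $\mathscr B$. By Lemma~\ref{lem.homs}(1) the dg functors
\[ \mathscr B\longleftarrow\tau_{\leq0}\mathscr B\longrightarrow{\rm H}^0\mathscr B \]
are quasi-equivalences, and they commute with $F$. Passing to perfect derived categories \cite{Kel94}, we obtain an equivalence $\K\simeq{\rm K^b}(\U)$ carrying $F$ to $\Se_d^{-1}$. We conclude by Theorem~\ref{thm.known}(2).
\end{proof}

This model is related to Ladkani's description of the Auslander algebras of homogeneous algebras as tensor products with a quiver of type $A$ \cite{Lad}.

\begin{lemma}\label{lem.member}
If $P\in\grperf\Lambda[t]$ and $\bar P\in\K$, then $P\in\F$.
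\end{lemma}

\begin{proof}
For any $Y\in\K$ and $a\in\Z$, the degree $-a$ part of $Y/tY$ lies in $\thick\{U\mid h(U)=a\}$, since this holds for the generators of $\K$. Filter $P$ by the degrees of the generators of its terms. This filtration is finite, and its subquotients are $(\bar P/t\bar P)_{-a}\otimes R\sh a$. They all lie in $\F$.
\end{proof}

\subsection{Duality and finiteness}

\begin{lemma}\label{lem.duality}
\mbox{}
\begin{enumerate}
\item The functor $\nu$ is a Serre functor of $\K$.
\item If $P,N\in\F$ and $\pi N=0$, then $D\Hom(P,N)\cong\Hom(N,F^{-1}P[d+1])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $D\bar\Lambda\cong D\Lambda\otimes\bar R\sh{L-1}$, we have $D\Hom(Y,Z)\cong\Hom(Z,\Se Y\sh{L-1})$. So it suffices to show that
\[ t^{r-1}\colon\Hom^*(Z,\Se Y\sh{L-r})\to\Hom^*(Z,\Se Y\sh{L-1}) \]
is bijective for $Y,Z\in\K$. We may assume $Y=\bar U$ and $Z=\bar V$. With $\delta=h(V)-h(U)$, this map is the tensor product of the identity of $\Hom^*(V,\Se U)$ with $\bar R_{L-r-\delta}\to\bar R_{L-1-\delta}$. The latter map is bijective unless $-r<\delta<0$ or $L-r<\delta<L$. In these cases $\Hom^*(V,\Se U)\cong D\Hom^*(U,V)$ vanishes by Lemma~\ref{lem.support}.

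(2) Since $\pi N=0$, the cohomology of $N$ is finite dimensional. Serre duality for the homologically smooth algebra $\Lambda[t]$ (the graded form of \cite[Lemma~4.1]{Kel08}) gives
\[ D\Hom(P,N)\cong\Hom(N,\Se P\sh{-1}[1]). \]
The map $t^{r-1}\colon R_{-r-\delta}\to R_{-1-\delta}$ is bijective unless $-r<\delta<0$. As in (1), it follows that $\Hom^*(Q,\Se P\sh{-r})\cong\Hom^*(Q,\Se P\sh{-1})$ for all $P,Q\in\F$. Finally $\Se P\sh{-r}=F^{-1}P[d]$.
\end{proof}

Let $G$ be the direct sum of the objects $\tilde P$, where $P$ runs over the indecomposable projective $\Lambda$-modules. Then $\F=\thick\{F^iG\mid i\in\Z\}$.

\begin{lemma}\label{lem.finite}
Let $N\in\Loc\F$, and assume that $\bigoplus_i\Hom^*(F^iG,N)$ is finite dimensional. Then $N\in\F$ and $\pi N=0$.
\end{lemma}

\begin{proof}
Put $\C_i=\thick F^iG$. By Lemma~\ref{lem.homs}(2) and Theorem~\ref{thm.known}(1), we have $\Hom^*(\C_i,\C_j)=0$ for $i>j$, and $\pi$ is bijective on morphisms from $\C_i$ to $\C_j$ for $i\leq j$. In particular $\pi\colon\C_i\to\D$ is an equivalence, and $\Loc\C_i$ is equivalent to the unbounded derived category of $\Lambda$ \cite{Kel94}.

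We argue by induction on the number of indices $i$ with $\Hom^*(F^iG,N)\neq0$. If there is none, then $N=0$. Otherwise let $i$ be the smallest. By \eqref{eq.bousfield} there is a morphism $Y\to N$ with $Y\in\Loc\C_i$ which induces a bijection on $\Hom^*(F^iG,-)$. As a complex of $\Lambda$-modules, $Y$ has finite dimensional cohomology. Since $\Lambda$ has finite global dimension, $Y\in\C_i$.

Choose $Y'\in\C_{i-1}$ and a morphism $Y'\to Y$ which becomes invertible under $\pi$. Its cone $Z$ lies in $\F$ and satisfies $\pi Z=0$. By the first paragraph,
\[ \Hom^*(F^iG,Z)\cong\Hom^*(F^iG,Y)\quad\text{and}\quad\Hom^*(F^jG,Z)=0\text{ for }j\neq i. \]
By the minimality of $i$ the composition $Y'\to N$ vanishes, so $Y\to N$ factors through $Z$. The induction hypothesis applies to the cone of $Z\to N$, and the claim follows.
\end{proof}

\section{Recovering the derived category}\label{sec.main}

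\subsection{Main result and strategy of the proof}
By Proposition~\ref{prop.model} we may regard a graded tilting complex over $\Pi(\Lambda)$ as an object of $\K$. Theorem~\ref{thm.A} is then a consequence of the following more precise statement.

\begin{theorem}\label{thm.main}
Let $T\in\K$ be a graded tilting complex such that the algebra $\Pi'=\bigoplus_i\Hom(T,F^iT)$ is positively graded. Then $T$ is the reduction of some $\tilde T\in\grperf\Lambda[t]$. For any such $\tilde T$, the object $X=\pi\tilde T$ is a tilting complex in $\D$ with endomorphism algebra $\Pi'_0$. This algebra is $d$-representation finite, and $\Pi(\Pi'_0)\cong\Pi'$ as graded algebras.
\end{theorem}

The starting point is the relation $\Sigma=\nu F$. It shows that $\Sigma$ preserves
\[ \T=\add\{F^iT\mid i\in\Z\}, \]
and this controls both the obstructions to lifting $T$ and the morphisms between the lifts. The harder point is that the single object $X$ generates $\D$. For this we cut $\tilde T$ along the semiorthogonal decomposition given by the powers of $F$, and use the duality of Lemma~\ref{lem.duality}(2) to see that only two consecutive powers occur. This way of combining a decomposition by degree with a duality is due to Orlov \cite{Orl}. It was applied to higher preprojective algebras, where the Gorenstein parameter is $1$, in \cite{AO}.

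\subsection{Lifting the tilting complex}

\begin{lemma}\label{lem.sigma}
In the setup of Theorem~\ref{thm.main} we have $\Sigma\T=\T$. Moreover:
\begin{enumerate}
\item $\Hom(\T,\T\sh{mL}[j])=0$ unless $j=md$;
\item $\Hom^*(T,F^iT\sh{mL})=0$ if $i<0$ and $m\leq0$;
\item $\Hom^*(T,F^iT\sh{mL})=0$ if $i\geq0$ and $m>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.duality}(1), the graded $\Pi'$-module $\bigoplus_i\Hom(F^{-i}T,\nu T[j])$ is zero for $j\neq0$, and is $D\Pi'$ for $j=0$. As $\Pi'$ is selfinjective, $D\Pi'$ is projective. So there is a morphism $T'\to\nu T$ with $T'\in\T$ which induces a bijection on $\Hom^*(\T,-)$. It is invertible because $\T$ generates $\K$. Hence $\nu\T\subseteq\T$. Equality holds, since $\T$ has only finitely many $F$-orbits of indecomposables. Therefore $\Sigma\T=\nu F\T=\T$. Since $\sh{mL}=\Sigma^m[-md]$, this gives (1).

As $\Pi'$ is positively graded, each indecomposable $Y\in\T$ lies in $\add F^iT$ for a unique integer $i=\deg Y$, and non-zero morphisms do not decrease the degree. From $\Hom(FY,\nu FY)\neq0$ we get $\deg\Sigma Y>\deg Y$. So $\Hom(T,\Sigma^mF^iT)=0$ for $i<0$ and $m\leq0$, which proves (2). For $i\geq0$ and $m>0$ we have
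\[ \Hom(T,\Sigma^mF^iT)\cong D\Hom(\Sigma^{m-1}F^{i+1}T,T)=0, \]
which proves (3).
\end{proof}

The next argument is a graded version of Rickard's lifting of tilting complexes \cite{Ric91b}.

\begin{lemma}
There is $\tilde T\in\grperf\Lambda[t]$ whose reduction is $T$.
\end{lemma}

\begin{proof}
Lift the terms of $T$ to graded projective $\Lambda[t]$-modules, and its differential to a homogeneous map $\partial$. Then $\partial^2$ is divisible by $u$. Suppose that $\partial^2=u^mc$ with $m\geq1$. Since $u$ is not a zero divisor, $c$ commutes with $\partial$. So it reduces to a morphism of complexes $T\to T\sh{-mL}[2]$, which is null-homotopic by Lemma~\ref{lem.sigma}(1). Thus $c\equiv\partial s+s\partial$ modulo $u$ for some homogeneous $s$, and $(\partial-u^ms)^2$ is divisible by $u^{m+1}$. For large $m$ we have $c=0$ for degree reasons, so the process stops.
\end{proof}

We fix any such lift, and put $X=\pi\tilde T$ and $\tilde\T=\add\{F^i\tilde T\mid i\in\Z\}$. By Lemma~\ref{lem.member} we have $\tilde\T\subseteq\F$.

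\begin{proposition}\label{prop.lift}
\mbox{}
\begin{enumerate}
\item Reduction is fully faithful on $\tilde\T$, and $\Hom(\tilde\T,\tilde\T[j])=0$ for $j>0$.
\item $\Sigma\tilde\T=\tilde\T$.
\item $\Hom^*(\tilde T,F^i\tilde T)=0$ for $i<0$.
\item $\pi\colon\Hom^*(\tilde T,F^i\tilde T)\to\Hom^*(X,\Se_d^{-i}X)$ is bijective for $i\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P,Q\in\grperf\Lambda[t]$ be any objects with $\bar P,\bar Q\in\T$. We apply Observation~\ref{obs.sequence} to $P$ and $Q\sh{mL}$. By Lemma~\ref{lem.sigma}(1) and ascending induction on $m$, starting from $m\ll0$, we get
\[ \Hom(P,Q\sh{mL}[j])=0\qquad\text{for }j>md. \]
The case $m=0$ gives $\Hom(P,Q[j])=0$ for $j>0$. The case $m=-1$, for $j=0$ and $j=1$, shows that $\Hom(P,Q)\to\Hom(\bar P,\bar Q)$ is bijective. This proves (1). It also shows that every $P$ with $\bar P\in\T$ lies in $\tilde\T$, so (2) follows from $\Sigma\T=\T$.

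Now take $P=\tilde T$ and $Q=F^i\tilde T$. If $i<0$, then by Lemma~\ref{lem.sigma}(2) the space $\Hom^*(P,Q\sh{mL})$ does not depend on $m\leq0$. If $i\geq0$, then by Lemma~\ref{lem.sigma}(3) it does not depend on $m\geq0$. In both cases the identifications are given by $u$. So (3) and (4) follow from the last part of Observation~\ref{obs.sequence}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

\begin{lemma}\label{lem.generate}
We have $\thick\tilde\T=\F$.
\end{lemma}

\begin{proof}
It suffices to show that $G\in\thick\tilde\T$. Since $\tilde T\in\F$, formula \eqref{eq.hom} provides $i_0$ such that $\Hom^*(F^i\tilde T,G)=0$ for $i>i_0$. Let $C\to G\to N\to C[1]$ be the triangle \eqref{eq.bousfield} for $\mathscr S=\{F^i\tilde T\mid i\leq i_0\}$. By Proposition~\ref{prop.lift}(3) we have $\Hom^*(F^i\tilde T,C)=0$ for $i>i_0$. Hence $\Hom^*(\tilde\T,N)=0$.

By Proposition~\ref{prop.lift}(2) the same holds for $N\sh{-L}$. So the derived reduction $\bar N$, which is the cone of $u\colon N\sh{-L}\to N$, satisfies $\Hom^*(\T,\bar N)=0$. Since $\T$ generates $\K$ we get $\Hom^*(\K,\bar N)=0$. As $\K$ is stable under $\sh L$, it follows that for each $V\in\ind\U$ the space
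\[ \Hom^*(\tilde V,N\sh{mL})\cong\Hom^*_\Lambda(V,N_{mL-h(V)}) \]
does not depend on $m$.

On the other hand, $G$ and the objects of $\mathscr S$ vanish in all internal degrees below a common bound. Hence so does $N$, and the space above is zero for $m\ll0$. Thus $\Hom^*(\F,N)=0$. Since $N\in\Loc\F$ we conclude that $N=0$. So $G$ is a perfect object of $\Loc\mathscr S$, and lies in $\thick\mathscr S$.
\end{proof}

\begin{proposition}\label{prop.generate}
We have $\thick X=\D$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.generate} there is $c$ such that $G\in\thick\{F^j\tilde T\mid -c\leq j\leq c\}$. Let
\[ C\to\tilde T\to N\to C[1] \]
be the triangle \eqref{eq.bousfield} for $\mathscr S=\{F^j\tilde T\mid j<0\}$. By Proposition~\ref{prop.lift}(3) we have
\[ \Hom^*(\tilde T,N)\cong\Hom^*(\tilde T,\tilde T)\quad\text{and}\quad\Hom^*(F^j\tilde T,N)=0\text{ for }j\neq0. \]
So $\bigoplus_i\Hom^*(F^iG,N)$ is finite dimensional. By Lemma~\ref{lem.finite} we get $N\in\F$ and $\pi N=0$. In particular $C\in\thick\mathscr S$ and $\pi C\cong X$.

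Lemma~\ref{lem.duality}(2) now gives $\Hom^*(N,F^j\tilde T)=0$ for $j\neq-1$. Together with Proposition~\ref{prop.lift}(3), this yields
\[ \Hom^*(C,F^j\tilde T)=0\qquad\text{for }j\leq-2. \]
By Proposition~\ref{prop.lift}(3) again, $\thick\mathscr S$ has a semiorthogonal decomposition, which provides a triangle $C'\to C\to C''\to C'[1]$ with
\[ C'\in\thick F^{-1}\tilde T\quad\text{and}\quad C''\in\thick\{F^j\tilde T\mid j\leq-2\}. \]
The morphism $C\to C''$ vanishes, so $C$ is a summand of $C'$.

Applying $\pi$ we find $X\in\thick\Se_dX$. Hence $\Se_d^{-j}X\in\thick X$ for all $j\geq0$. In particular $\thick X$ contains $\pi F^cG$, which generates $\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Since $\Sigma^{-1}$ lowers the degree (see the proof of Lemma~\ref{lem.sigma}), we have $\Hom^*(T,T\sh{mL})=0$ for $m<0$. By Observation~\ref{obs.sequence} and Proposition~\ref{prop.lift}(4),
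\[ \Hom^*(X,X)\cong\Hom^*(\tilde T,\tilde T)\cong\Hom^*(T,T), \]
and this is $\Pi'_0$, concentrated in degree zero. So $X$ is a tilting complex by Proposition~\ref{prop.generate}.

By Proposition~\ref{prop.lift}(1) and (4) we have $\Hom(X,\Se_d^{-1}X[j])=0$ for $j>0$. By Proposition~\ref{prop.lift}(2), the functor $[d]$ restricts to an autoequivalence of $\add\{\Se_d^iX\}=\add\pi\tilde\T$. So Observation~\ref{obs.criterion} shows that $\Pi'_0$ is $d$-representation finite, with preprojective algebra
\[ \bigoplus_{i\geq0}\Hom(X,\Se_d^{-i}X)\cong\bigoplus_{i\geq0}\Hom(\tilde T,F^i\tilde T)\cong\bigoplus_{i\geq0}\Hom(T,F^iT)=\Pi'. \]
These are isomorphisms of graded algebras, because they are induced by functors which intertwine $F$ with $\Se_d^{-1}$ and with $F$ respectively.
\end{proof}

\begin{corollary}\label{cor.window}
For every $a\in\Z$, the objects $U\in\ind\U$ with $a\leq h(U)<a+r$ generate $\D$.
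\end{corollary}

\begin{proof}
These objects meet each $\Se_d$-orbit exactly once. So the sum $T$ of the corresponding objects $\bar U$ is a graded tilting complex. Comparing heights gives $\Hom(T,F^iT)=0$ for $i<0$. Now apply Theorem~\ref{thm.main} to the lift $\bigoplus\tilde U$.
\end{proof}

\section{Derived invariance of preprojective algebras}\label{sec.converse}

Let $X\in\D$ be a tilting complex whose endomorphism algebra $\Lambda'$ is $d$-representation finite. We identify ${\rm D^b}(\modu\Lambda')$ with $\D$ by means of a two-sided tilting complex \cite{Ric91a}, and put $\U'=\add\{\Se_d^iX\mid i\in\Z\}$.

\begin{lemma}\label{lem.slope}
The algebras $\Lambda$ and $\Lambda'$ have the same slope.
\end{lemma}

\begin{proof}
Choose $(r,L)$ and $(r',L')$ as in Lemma~\ref{lem.height}. The functor $\Se_d^{-LL'}$ sends $\Lambda$ to $\Lambda[drL']$ and $X$ to $X[dr'L]$. So the finite non-empty set $\{j\mid\Hom(\Lambda,X[j])\neq0\}$ is invariant under translation by $d(rL'-r'L)$. Hence $L/r=L'/r'$.
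\end{proof}

\begin{lemma}\label{lem.same}
Assume that $\U$ and $\U'$ have height functions $h$ and $h'$ of the same type, such that
\[ \thick\{U\mid h(U)=a\}=\thick\{U'\mid h'(U')=a\}\qquad\text{for all }a\in\Z. \]
Then $\Pi(\Lambda')$ is graded derived equivalent to $\Pi(\Lambda)$.
\end{lemma}

\begin{proof}
For $U'\in\ind\U'$ put $\bar U'=U'\otimes\bar R\sh{h'(U')}$. By assumption these objects generate the same thick subcategory $\K$ of $\grperf\bar\Lambda$ as the objects $\bar U$. The proof of Lemma~\ref{lem.homs}(1) applies to them. So they have no morphisms of non-zero degree, and $U'\mapsto\bar U'$ is an equivalence $\U'\simeq\add\{\bar U'\}$ carrying $\Se_d^{-1}$ to $F$. The image of $X$ is therefore a graded tilting complex in $\K$, with graded endomorphism algebra $\Pi(\Lambda')$. We conclude by Proposition~\ref{prop.model}.
\end{proof}

\subsection{The case of integral slope}

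\begin{theorem}\label{thm.integral}
Let $\Lambda$ and $\Lambda'$ be $d$-representation finite, and assume that the slope $\ell$ of $\Lambda$ is an integer. The following are equivalent:
\begin{enumerate}
\item $\Lambda'$ is derived equivalent to $\Lambda$;
\item $\Pi(\Lambda')$ is graded derived equivalent to $\Pi(\Lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2) $\Rightarrow$ (1) is Theorem~\ref{thm.main}. Assume (1). By Lemmas~\ref{lem.slope} and~\ref{lem.height}, both $\U$ and $\U'$ have height functions of type $(1,\ell)$. By Corollary~\ref{cor.window}, the objects of any given height generate $\D$. So Lemma~\ref{lem.same} applies.
\end{proof}

\subsection{The case of arbitrary slope}
For $s=1,2$ let $\Lambda_s$ be $d_s$-representation finite, with associated category $\U_s$, and put $d=d_1+d_2$. Assume that the two slopes agree. After multiplying by positive integers, we may choose height functions $h_1$ and $h_2$ of a common type $(r,L)$. In ${\rm D^b}(\modu\Lambda_1\otimes\Lambda_2)$ we consider
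\[ \V=\add\{U_1\otimes U_2\mid U_s\in\ind\U_s,\ 0\leq h_1(U_1)-h_2(U_2)<r\}. \]
Let $W$ be the sum of those objects $U_1\otimes U_2$ in this list for which $U_1$ is a projective $\Lambda_1$-module. We put $\Lambda_1\star\Lambda_2=\End W$. This algebra may depend on the chosen height functions.

\begin{theorem}\label{thm.product}
The object $W$ is a tilting complex, and $\Lambda_1\star\Lambda_2$ is $d$-representation finite. We have $\V=\add\{\Se_d^iW\mid i\in\Z\}$, and $U_1\otimes U_2\mapsto h_2(U_2)$ is a height function of type $(r,L)$ on $\V$.
\end{theorem}

\begin{proof}
We have
\[ \Se_d(U_1\otimes U_2)\cong\Se_{d_1}U_1\otimes\Se_{d_2}U_2\quad\text{and}\quad(U_1\otimes U_2)[d]\cong U_1[d_1]\otimes U_2[d_2]. \]
Hence $\V=\add\{\Se_d^iW\}$ and $\V[d]=\V$.

Let $U_1\otimes U_2$ and $V_1\otimes V_2$ be in the list defining $\V$, and put $\delta_s=h_s(V_s)-h_s(U_s)$. Then $|\delta_1-\delta_2|<r$. Suppose that $\Hom(U_s,V_s[d_sm_s])\neq0$ for $s=1,2$. By Lemma~\ref{lem.support} both numbers $\delta_s+m_sL$ lie between $0$ and $L-r$. So $|m_1-m_2|L<L$, that is $m_1=m_2$. By the K\"unneth formula, the morphisms between our two objects therefore lie in degrees divisible by $d$, and
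\begin{equation}\label{eq.kunneth}
\Hom(U_1\otimes U_2,(V_1\otimes V_2)[dm])=\Hom(U_1,V_1[d_1m])\otimes\Hom(U_2,V_2[d_2m]).
\end{equation}
Looking at the first factor, we see that $\Hom(W,W[j])=0$ for $j\neq0$, and that $\Hom(W,\Se_d^{-1}W[j])=0$ for $j>0$.

For a fixed indecomposable projective $P$, the summands $P\otimes U_2$ of $W$ are those for which $h_2(U_2)$ lies in an interval of $r$ consecutive integers. By Corollary~\ref{cor.window} we get $P\otimes\Lambda_2\in\thick W$. So $W$ is a tilting complex, and Observation~\ref{obs.criterion} applies.

Finally we use \eqref{eq.kunneth} with $m=0$. It shows that the objects $U_1\otimes U_2$ have local endomorphism rings, and that non-zero morphisms between them do not decrease $h_2$. In particular $h_2$ is well defined on $\ind\V$, and it is a height function of type $(r,L)$.
\end{proof}

\begin{corollary}\label{cor.stable}
Let $\Lambda$ and $\Lambda'$ be derived equivalent $d$-representation finite algebras, and let $\Delta$ be an $e$-representation finite algebra of the same slope, for instance $\Delta=\Lambda$. Choose height functions of a common type for the three algebras. Then $\Pi(\Lambda'\star\Delta)$ is graded derived equivalent to $\Pi(\Lambda\star\Delta)$.
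\end{corollary}

\begin{proof}
Tensoring a two-sided tilting complex with $\Delta$, we regard the two categories $\V$ and $\V'$ as subcategories of ${\rm D^b}(\modu\Lambda\otimes\Delta)$. We equip both with the height function $h_2$ coming from $\Delta$. For fixed $U_2$, the first factor runs over all objects whose height lies in an interval of $r$ consecutive integers. By Corollary~\ref{cor.window}, the objects of height $a$ in either category therefore generate
\[ \thick\{\Lambda\otimes U_2\mid h_2(U_2)=a\}. \]
The claim follows from Lemma~\ref{lem.same}, applied to $\Lambda\star\Delta$ and $\Lambda'\star\Delta$.
\end{proof}

\begin{remark}
When the slope is not an integer, the objects of a given height miss some of the $\Se_d$-orbits. They are then too few to generate $\D$, and the subcategory $\K$ may depend on $\U$. We do not know whether the factor $\Delta$ can be cancelled in Corollary~\ref{cor.stable}. So the implication (1) $\Rightarrow$ (2) of Theorem~\ref{thm.integral} is left open for non-integral slope.
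\end{remark}

\end{document}
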